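# Limit cycles, critical Floquet multipliers and the loss of coherence through intrinsic noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study intrinsic noise in autonomous chemical reaction systems of size $N$ whose limit cycle loses stability as a pair of complex Floquet exponents $\lambda\pm i\omega_1$ crosses the imaginary axis. Existing theory predicts sidebands in the power spectrum whose weight diverges at this point, and gives the harmonics of the cycle a width of order $1/N$. Starting from the master equation, in any number of dimensions, we prove limit theorems for the weight, width and shape of both kinds of line before, at and just beyond a supercritical instability. The amplitude of the stochastic oscillations saturates at order $N^{-1/4}$ when $|\lambda|\sim N^{-1/2}$. The cycle itself generically loses coherence much earlier. Its linewidth departs from the phase-diffusion value at $|\lambda|\sim N^{-1/3}$ and grows as $N^{-2}|\lambda|^{-3}$. It reaches order $N^{-1/2}$ at the boundary, where the line has a universal non-Lorentzian shape, and then falls as $1/(N\lambda)$. The critical coefficients are found in closed form for two coupled Brusselators.

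## I. Introduction

A reacting system with finitely many molecules fluctuates about the solution of its rate equations. If that solution spirals into a fixed point, the fluctuations can take the form of large and persistent oscillations [1]. Boland, Galla and McKane [2] showed that the same happens about a limit cycle with complex Floquet multipliers. Using the linear-noise approximation they found spectral peaks near $n\omega_0\pm\omega_1$, where $\omega_0$ is the frequency of the cycle and $\lambda\pm i\omega_1$ are the complex Floquet exponents. These *sidebands* are the intrinsic counterpart of Wiesenfeld's noisy precursors [3]. Their predicted weight diverges as $\lambda\to0$, so the theory fails where the effect is largest.

The spectrum also has lines at the harmonics $n\omega_0$, which we call *carriers*. Their width measures how long the system keeps time. For a cycle at a fixed distance from instability, phase reduction gives a width of order $1/N$ [4]. This description has been justified over long times [5,6], and combined with the linear-noise approximation [7]; see [8] for a recent treatment. The same scaling has been reported on established tori [9]. The coefficient of $1/N$ stays finite as $\lambda\to0^-$, so these theories give no sign that the carriers are affected by the instability.

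Our question is what happens to the spectrum when $N\to\infty$ and $\lambda\to0$ together. For the Hopf bifurcation of a *fixed point* much is known. The line shape of the noisy normal form is a classical problem of laser physics [10–13], and limit theorems for the critical amplitude have been proved by Dai Pra and Tovazzi [14] and by Aleandri and Dai Pra [15]. For cycles, the dependence of precursors on the noise strength was explored in [16]. The closest work to ours is that of Shmakov and Littlewood [17]. They postulated an oscillator whose frequency is coupled to an independent noisy pitchfork. They wrote its phase correlation as the average of an exponential of an integrated power of the amplitude, and obtained scaling forms by dimensional analysis. Broadening of a line by the fluctuating energy of another mode goes back at least to Dykman and Krivoglaz [18].

Here we derive the spectrum from the master equation of a general network, with no assumed normal form for the noise and no assumed independence between modes. The result covers every rate at which the boundary is approached from the stable side, the critical window, and a range of parameters beyond it. It shows exactly where the earlier theories stop. The linear theory of the sidebands requires $|\lambda|\gg N^{-1/2}$, while phase reduction generically requires the stronger condition $|\lambda|\gg N^{-1/3}$.

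We introduce the ideas in Sec. II with a pair of Brusselators. The general result is stated in Sec. III and proved in Sec. IV, and Sec. V contains our conclusions. Three appendices give the normal form and the estimates used in the proof.

## II. Coupled Brusselators

### A. Model definitions

Consider a Brusselator with species $X_3,X_4$ and reactions

$$\emptyset\to X_3,\qquad X_3\to\emptyset,\qquad X_3\to X_4,\qquad 2X_3+X_4\to3X_3 .$$

These occur at rates $N$, $Nx_3$, $NBx_3$ and $Nx_3^2x_4$, where $x_i=n_i/N$ is the concentration of $X_i$. A second Brusselator, the clock, has species $X_1,X_2$. Each of its reactions is catalyzed by two molecules of $X_3$, so its rates are all multiplied by $x_3^2$. We choose its parameters so that at $x_3=1$ it has a linearly stable cycle, and scale its rates so that the frequency $\omega_0$ is irrational.

### B. Deterministic dynamics

The full system has a limit cycle on which the clock oscillates and $(x_3,x_4)=(1,B)$. Its complex Floquet exponents have real part $\lambda=(B-2)/2$, and $\omega_1=1$ at $B=2$.

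At $B=2$ put $\xi_1=x_3-1$ and $\xi_2=x_3+x_4-3$. Then

$$\dot\xi_1=\xi_2+2\xi_1\xi_2+\xi_1^2(\xi_2-\xi_1),\qquad \dot\xi_2=-\xi_1 .$$

The variable $z=\xi_1-i\xi_2$ obeys

$$\dot z=iz+\tfrac i2(z^2-z^{*2})+\tfrac{i-3}{8}|z|^2z+\text{other cubic terms}.$$

Removing the quadratic terms adds $-i/6$ to the coefficient of $|z|^2z$, by the standard Hopf formula [19]. The coefficient becomes $-(a+ib)$, with $a=3/8$ and $b=1/24$.

The asymptotic phase $\theta$ of the isolated clock obeys $\dot\theta=\omega_0x_3^2$, so $\theta+2\omega_0\xi_2$ advances at the rate $\omega_0(1+\xi_1^2)$. The non-oscillating part of this rate is $\omega_0+\kappa|z|^2$ to second order, with $\kappa=\omega_0/2$.

### C. Stochastic dynamics and results

The noise strength in $z$ is the sum over reactions of the rate times the squared jump. This is $\sigma^2/N$, with $\sigma^2=1\cdot2+1\cdot2+2\cdot1+2\cdot1=8$.

The effect on the clock can be anticipated as follows. For $\lambda<0$ the intensity $|z|^2$ fluctuates by an amount of order $1/(N|\lambda|)$, with a correlation time of order $1/|\lambda|$. Through $\kappa$, this should contribute a term of order $N^{-2}|\lambda|^{-3}$ to the diffusion of the phase. That term is of higher order in the system-size expansion, but it dominates once $|\lambda|\ll N^{-1/3}$.

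The theorem below confirms this. It gives the fundamental line of the clock the width

$$
\frac{D_\varphi}{N}+\frac{2\omega_0^2}{N^2|\lambda|^3},\qquad
\frac{4\omega_0}{\sqrt{3N}}\sqrt{\frac12-\frac1\pi},\qquad
\frac{4\omega_0^2}{3N\lambda}
\tag{1}
$$

before the critical window, at $\lambda=0$, and beyond the window, respectively. Here $D_\varphi/N$ is the usual phase-diffusion constant. The first and last expressions are half-widths of Lorentzians. The middle one is the standard deviation of a non-Lorentzian limiting line.

## III. Generalization to arbitrary networks

### A. Microscopic model

Let there be $S$ species and finitely many reactions. Reaction $\nu$ changes $x=\mathbf n/N$ by $v_\nu/N$ and occurs at rate $N\alpha_\nu(x)$. The drift and diffusion matrix are

$$A=\sum_\nu\alpha_\nu v_\nu,\qquad D=\tfrac12\sum_\nu\alpha_\nu v_\nu v_\nu^{\mathrm T}.$$

For functions $F,G$ of $x$ we write $[F,G]=2\nabla F\cdot D\nabla G$.

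We suppose that $\dot x=A(x)$ has a smooth family of cycles $x_c(\varphi)$, with $\varphi$ defined modulo $2\pi$ and with frequency $\omega_0$. The family is parametrized by the real part of a Floquet exponent $\mu=\lambda+i\omega_1$, whose multiplier is $\rho=e^{2\pi\mu/\omega_0}$. We assume the following.

1. The $\alpha_\nu$ are smooth in $(x,\lambda)$ and positive on the cycle. The $v_\nu$ span $\mathbb R^S$, as they do once conserved quantities are eliminated.
2. At $\lambda=0$ the multipliers $1,\rho,\rho^*$ are simple and all others lie inside the unit circle. For some integer $q\ge5$, we have $\rho^j\ne1$ for $1\le j<q$.
3. The instability is supercritical, meaning that $a>0$ in Eq. (3) below.

Such a system may eventually become extinct or move to another attractor, so the relevant steady state is the one near the cycle. To define it, we suppress reactions that would leave a small fixed tube about the cycle. Angle brackets denote averages in any stationary state of the resulting finite Markov chain. Appendix B shows that, with probability tending to one, no reaction is suppressed during a time equal to any fixed power of $N$.

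The power spectrum of an observable $f$ is the measure $P_f$ defined by

$$\langle f^*(0)f(t)\rangle=\int e^{i\omega t}P_f(d\omega).$$

### B. Deterministic dynamics and normal form

In the tube there are smooth coordinates $\varphi$, $z\in\mathbb C$ and $y\in\mathbb R^{S-3}$ in which, with $w=(z,y)$ and $I=|z|^2$,

$$
\begin{aligned}
\dot\varphi&=\omega_0+H(I)+O(|w|^q),\\
\dot z&=[\lambda+i\omega_1-G(I)]\,z+O(|w|^{q-1}),\\
\dot y&=L(\varphi)y+O(|w|^2).
\end{aligned}
\tag{2}
$$

Here $y\cdot Ly\le-c|y|^2$ with $c>0$, and $H$ and $G$ are polynomials,

$$H(I)=\kappa I+\cdots,\qquad G(I)=(a+ib)I+\cdots. \tag{3}$$

This is a version of the periodic normal form of [20,21], and is derived in Appendix A. An overbar will denote the average over the cycle. The noise enters through two positive constants,

$$\sigma^2=\overline{[z,z^*]},\qquad D_\varphi=\tfrac12\overline{[\varphi,\varphi]} .$$

On the cycle, $\nabla z$ and $\nabla\varphi$ are adjoint Floquet vectors. Both constants therefore follow from linear Floquet theory, and $D_\varphi/N$ is the phase-diffusion constant of standard phase reduction. We also define

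$$\Gamma=\sigma\sqrt{\frac aN},\qquad\beta=\frac\lambda\Gamma,\qquad s_{nm}=\frac{n\kappa-mb}{a}. \tag{4}$$

Lines are labeled by $n\in\mathbb Z$, with $m=0$ for carriers and $m=1$ for sidebands. The peaks at $n\omega_0-\omega_1$ follow from the evenness of the spectrum of a real observable.

### C. General theory

The critical line shapes are expressed through the stationary solution of

$$d\zeta=(\beta-|\zeta|^2)\zeta\,d\tau+dW, \tag{5}$$

where $W$ is an isotropic complex Brownian motion with $\langle|W(\tau)|^2\rangle=\tau$. The stationary density is proportional to $\exp(2\beta|\zeta|^2-|\zeta|^4)$, so

$$\mathcal J(\beta)\equiv\langle|\zeta|^2\rangle=\beta+\frac{e^{-\beta^2}}{\sqrt\pi\,(1+\operatorname{erf}\beta)} .$$

Define

$$C_m(\tau;\beta,s)=\mathcal J(\beta)^{-m}\Big\langle[\zeta^*(0)\zeta(\tau)]^m\exp\Big(is\int_0^\tau|\zeta|^2d\tau'\Big)\Big\rangle. \tag{6}$$

Let $f$ be a smooth real observable, such as a concentration or one of the transverse Frenet components of [2]. Let $p(\varphi)e^{\mu t}$ be the critical Floquet solution, normalized by $p\cdot\nabla z=1$. We denote by $f_{n0}$ and $f_{n1}$ the $n$th Fourier coefficients of $f$ and $p\cdot\nabla f$ along the cycle at $\lambda=0$.

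**Theorem.** *Let $N\to\infty$ and $\lambda\to0$, with $N\max(\lambda,0)^{q/2}\to0$, and let $\beta$ have a limit in $[-\infty,\infty]$. Then*

$$\langle I\rangle=\frac{\sigma}{\sqrt{aN}}\,\mathcal J(\beta)\,[1+o(1)]. \tag{7}$$

*Fix a line $(n,m)$. If $m=0$, suppose that $n\ne0$ and that $\kappa\ne0$ at $\lambda=0$. There are centers $\Omega_{nm}=n\omega_0+m\omega_1+o(1)$ such that, for every continuous $\psi$ of compact support,*

$$\frac1{\langle I\rangle^m}\int\psi\Big(\frac{\omega-\Omega_{nm}}{\Delta_{nm}}\Big)P_f(d\omega)\longrightarrow|f_{nm}|^2\int\psi\,d\Sigma_{nm}. \tag{8}$$

*The widths $\Delta_{nm}$ and probability measures $\Sigma_{nm}$ are as follows.*

*(i) If $\beta\to-\infty$, then $\Sigma_{nm}$ is the Lorentzian of unit half-width, and*

$$\Delta_{n1}=|\lambda|,\qquad\Delta_{n0}=n^2\Big(\frac{D_\varphi}N+\frac{\kappa^2\sigma^4}{8N^2|\lambda|^3}\Big). \tag{9}$$

*(ii) If $\beta$ has a finite limit, then $\Omega_{nm}=n\omega_0+m\omega_1$ and $\Delta_{nm}=\Gamma$. The Fourier transform of $\Sigma_{nm}$ is $C_m(\tau;\beta,s_{nm})$, evaluated at the limiting parameters.*

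*(iii) If $\beta\to+\infty$, then $\Sigma_{nm}$ is again the Lorentzian of unit half-width, and*

$$\Delta_{nm}=\frac{a\sigma^2\,(m^2+s_{nm}^2)}{4N\lambda}. \tag{10}$$

Every sequence has a subsequence on which $\beta$ has a limit, so there is no gap between the three cases. If $\rho$ is not a root of unity then $q$ is arbitrary, and the theorem reaches to $\lambda=N^{-\delta}$ for every $\delta>0$.

### D. Comparison with the linear theory

For $\beta\to-\infty$, Eq. (7) reduces to the linear-noise value $\sigma^2/(2N|\lambda|)$. At finite $\beta$, stationarity of Eq. (5) gives $\langle|\zeta|^4\rangle=\frac12+\beta\mathcal J$. For $\beta<0$ this implies $\mathcal J<1/(2|\beta|)$. On the stable side, the linear theory therefore gives the correct sideband weight if and only if $N\lambda^2\to\infty$. At the boundary $\langle I\rangle\simeq\sigma/\sqrt{\pi aN}$.

Similarly, when $\kappa\neq0$, the phase-reduction width $n^2D_\varphi/N$ is correct on the stable side if and only if $N|\lambda|^3\to\infty$. In the range $N^{-1/2}\ll|\lambda|\ll N^{-1/3}$ the linear theory still describes the sidebands, but phase reduction underestimates the carrier width by a diverging factor.

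In the critical window, expanding Eq. (6) at $\tau=0$ shows that $\Sigma_{n0}$ has variance

$$s_{n0}^2\big(\tfrac12+\beta\mathcal J-\mathcal J^2\big),$$

which is $s_{n0}^2(\frac12-\frac1\pi)$ at $\beta=0$. The variance is finite and positive, so the line is not Lorentzian. Its standard deviation grows as $|n|$, in place of the usual $n^2$ law for the width. The number of coherent oscillations is of order $N^{1/2}$ in place of $N$.

For a given $s$, the function $C_1$ is the correlation function of a detuned laser [11,12], and the factor $1+s^2$ in Eq. (10) has the form of Henry's enhancement factor [13]. About a cycle, however, each sideband has its own $s_{n1}$. Beyond the boundary the narrowest sideband is the one with $n$ closest to $b/\kappa$.

For the model of Sec. II, $\Gamma=\sqrt{3/N}$ and $s_{nm}=4n\omega_0/3-m/9$ at $\lambda=0$. These values give Eq. (1).

## IV. Derivation of the power spectra

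### A. Preliminary estimates

The generator of the master equation is

$$
\begin{aligned}
\mathcal LF&=N\sum_\nu\alpha_\nu\,[F(x+v_\nu/N)-F(x)]\\
&=A\cdot\nabla F+N^{-1}D:\nabla^2F+O(N^{-2}|\nabla^3F|),
\end{aligned}
$$

where the third derivative is bounded over a neighborhood of size $O(1/N)$. Along a trajectory,

$$F(t)=F(0)+\int_0^t\mathcal LF\,dt'+M_F(t), \tag{11}$$

with $M_F$ a martingale. The predictable covariation of $M_F$ and $M_G$ grows at the rate $N\sum_\nu\alpha_\nu\,\delta_\nu F\,\delta_\nu G$, where $\delta_\nu$ denotes the change in reaction $\nu$. The leading term of this rate is $[F,G]/N$.

We use the martingale central limit theorem [22, Theorem 7.1.4] in the following form. Suppose that a sequence of martingales starts at zero and has jumps bounded by constants tending to zero. Suppose also that their predictable covariation matrices are continuous and converge in probability to $Q\tau$ for every $\tau$. Then the martingales converge in law to a Brownian motion with covariance $Q$.

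Below, $c$ and $C$ are positive constants independent of $N$ and $\lambda$. For random quantities, $o(\cdot)$ is meant in probability. Set

$$\varepsilon=\begin{cases}1/(N|\lambda|),&\lambda\le-N^{-1/2},\\ \max(\lambda,N^{-1/2}),&\text{otherwise.}\end{cases}$$

Then $\varepsilon=O(N^{-2/q})$ and $N\varepsilon\to\infty$. Appendix B proves the moment bounds

$$\langle|w|^{2k}\rangle\le C_k\varepsilon^k\quad(k=1,2,\dots),\qquad\langle|y|^2\rangle\le C(\varepsilon^2+N^{-1}). \tag{12}$$

It also proves two averaging estimates. For smooth $h$,

$$\Big\langle\Big|\int_0^t(h-\overline h)\,dt'\Big|\Big\rangle\le C(1+\varepsilon t). \tag{13}$$

If $h=O(|w|^2)$, and $h_{11}(\varphi)$ is its coefficient of $zz^*$, then as $t\to\infty$

$$\Big\langle\Big|\int_0^t(h-\overline{h_{11}}\,I)\,dt'\Big|\Big\rangle=o(\varepsilon t). \tag{14}$$

We will also need the identities

$$D:\nabla^2I=[z,z^*]+O(|z|),\qquad[I,I]=2I[z,z^*]+2\operatorname{Re}\big(z^{*2}[z,z]\big). \tag{15}$$

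We first treat the observables $u_{nm}=e^{in\varphi}z^m$. By Lévy's continuity theorem, their rescaled and normalized spectra converge to $\Sigma_{nm}$ provided that

$$e^{-i\Omega_{nm}t}\,\frac{\langle u_{nm}^*(0)u_{nm}(t)\rangle}{\langle I\rangle^m},\qquad t=\frac{\tau}{\Delta_{nm}}, \tag{16}$$

converges to the Fourier transform of $\Sigma_{nm}$ for each $\tau\ge0$. For a Lorentzian the required limit is $e^{-\tau}$. In each case we find that $\langle I\rangle$ is of order $\varepsilon$. Equation (12) then gives uniform integrability, so convergence in law suffices to compute these averages.

### B. The case of finite $\beta$, and the sidebands for $\beta\to-\infty$

Take $r=\Gamma$ if $\beta$ has a finite limit, and $r=|\lambda|$ if $\beta\to-\infty$. In both cases $I_r=\sigma^2/(Nr)$ is of order $\varepsilon$, and $\varepsilon/r$ is bounded. Put

$$\zeta_N(\tau)=I_r^{-1/2}e^{-i\omega_1t}z(t),\qquad t=\tau/r .$$

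From Eq. (2), $\mathcal Lz=[\mu-(a+ib)I]z+O(|w|^4+N^{-1})$. Hence

$$\zeta_N(\tau)=\zeta_N(0)+\int_0^\tau\Big[\frac\lambda r-\frac{\Gamma^2}{r^2}\Big(1+\frac{ib}a\Big)|\zeta_N|^2\Big]\zeta_N\,d\tau'+W_N(\tau)+o(1), \tag{17}$$

where $W_N$ is a martingale. On bounded intervals of $\tau$, the supremum of the error has mean at most $C(\varepsilon^2+N^{-1})/(r\sqrt\varepsilon)=O(\sqrt\varepsilon)$.

The jumps of $W_N$ are $O(1/(N\sqrt\varepsilon))$. Up to vanishing errors, its covariations with $W_N^*$ and with $W_N$ are

$$\frac r{\sigma^2}\int_0^t[z,z^*]\,dt',\qquad\frac r{\sigma^2}\int_0^te^{-2i\omega_1t'}[z,z]\,dt' .$$

The first tends to $\tau$ by Eq. (13). For the second, let $g(\varphi)$ be the periodic solution of $\omega_0g'-2i\omega_1g=[z,z]$ on the cycle, which exists because $\rho^2\ne1$. Applying Eq. (11) to $g$ and integrating by parts against $e^{-2i\omega_1t}$ bounds the mean modulus of the integral by $C(1+\sqrt\varepsilon\,t)$. The second covariation therefore tends to zero, and $W_N$ converges to $W$. The argument is unchanged if the initial distribution is reweighted by a bounded density, so $W$ is independent of any limit of $\zeta_N(0)$.

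By Eq. (12), $\zeta_N(0)$ is tight. The limiting drift in Eq. (17) is locally Lipschitz and points inward at large $|\zeta|$. The solution exists for all time and, by Gronwall's inequality, depends continuously on the coefficients, the initial value and the driving path. Along subsequences, $\zeta_N$ therefore converges to a solution of the limiting equation.

That equation is rotationally symmetric, and it has a unique invariant distribution because its noise is nondegenerate and its drift is confining. The law of $|\zeta(\tau)|$ does not depend on $\tau$, so the rotational average of the law of $\zeta(0)$ is this invariant distribution. This determines all the rotationally invariant averages that we need.

For the phase, $\mathcal L\varphi=\omega_0+\kappa I+O(|w|^4+N^{-1})$, and $M_\varphi(t)$ has variance $O(1/(Nr))\to0$. Thus

$$\varphi(t)-\varphi(0)-\omega_0t=\frac\kappa a\,\frac{\Gamma^2}{r^2}\int_0^\tau|\zeta_N|^2d\tau'+o(1). \tag{18}$$

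If $\beta\to-\infty$, then $\Gamma/r\to0$. The right side of Eq. (18) vanishes in the limit, and Eq. (17) becomes $d\zeta=-\zeta\,d\tau+dW$. Its correlation function is $\frac12e^{-\tau}$. This proves Eq. (7) in case (i), and the limit of (16) for the sidebands, with $\Omega_{n1}=n\omega_0+\omega_1$.

If $\beta$ has a finite limit, multiply the limiting process by $\exp[i(b/a)\int_0^\tau|\zeta|^2d\tau']$. The product solves Eq. (5) with a rotated Brownian motion. Combining this factor with Eq. (18), we find that (16) tends to $C_m(\tau;\beta,s_{nm})$ and that $\langle I\rangle/I_r\to\mathcal J(\beta)$. This is case (ii).

### C. The carriers for $\beta\to-\infty$

Write $\gamma=|\lambda|$ and $I_1=\sigma^2/(2N\gamma)$. The width $\Delta_{10}$ is of order $\varepsilon\gamma+\varepsilon^2/\gamma$, and $\varepsilon/\gamma\to0$. For $t=\tau/\Delta_{10}$ with $\tau>0$, it follows that

$$t\le CN,\qquad t\le C\gamma/\varepsilon^2,\qquad\gamma t\to\infty. \tag{19}$$

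We first find the time averages of $I$ and $I^2$. We have

$$
\begin{aligned}
\mathcal LI&=-2\gamma I-2aI^2+N^{-1}D:\nabla^2I+O(|w|^5+N^{-2}),\\
\mathcal LI^2&=-4\gamma I^2+N^{-1}D:\nabla^2I^2+O(|w|^6+N^{-2}).
\end{aligned}
\tag{20}
$$

By Eq. (15), $D:\nabla^2I$ has cycle average $\sigma^2$, while $D:\nabla^2I^2$ is $O(|w|^2)$ with $\overline{h_{11}}=4\sigma^2$.

Insert Eq. (20) into Eq. (11) for $F=I^k$, $k=1,2$, and divide by $\gamma t$. The endpoint terms are $O(\varepsilon^k/(\gamma t))$, the martingale is $O(\varepsilon^k/\sqrt{\gamma t})$, and the remainders are $O(\varepsilon^{k+1}/\gamma+\varepsilon^2\gamma)$. All are $o(\varepsilon^k)$. Equations (13) and (14) then give

$$\frac1t\int_0^tI\,dt'=I_1+o(\varepsilon),\qquad\frac1t\int_0^tI^2dt'=2I_1^2+o(\varepsilon^2). \tag{21}$$

Now introduce the corrected phase

$$\Theta=\varphi+\frac{\kappa I}{2\gamma}.$$

At any given time $\Theta-\varphi=O(\varepsilon/\gamma)\to0$. The correction cancels the term $\kappa I$ in the drift, leaving

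$$\mathcal L\Theta=\omega_0+\frac{D:\nabla^2\varphi}N+\frac{\kappa\,D:\nabla^2I}{2N\gamma}-\frac{\kappa a}\gamma I^2+O\Big(|w|^4+\frac{|w|^5+N^{-2}}\gamma\Big).$$

By Eqs. (12) and (19), the remainder integrates to $O(\gamma+\sqrt\varepsilon)$. By Eq. (13), replacing the second and third terms by their cycle averages costs $O(\varepsilon+\varepsilon^2t)\to0$. By Eq. (21), replacing $I^2$ by $2I_1^2$ costs $o(\varepsilon^2t/\gamma)=o(1)$. Therefore

$$\Theta(t)-\Theta(0)=\Omega_{10}t+M_\Theta(t)+o(1),$$

where

$$\Omega_{10}=\omega_0+\frac{\overline{D:\nabla^2\varphi}}N+\kappa I_1-\frac{2\kappa aI_1^2}\gamma .$$

The jumps of $\Theta$ are $O(\varepsilon)$. The predictable variation of $M_\Theta$ is

$$\frac1N\int_0^t\Big([\varphi,\varphi]+\frac\kappa\gamma[\varphi,I]+\frac{\kappa^2}{4\gamma^2}[I,I]\Big)dt'+O(\varepsilon^2t).$$

The function $[\varphi,I]$ vanishes on the cycle, so by Eq. (13) the cross term is $O(\varepsilon+\varepsilon^2t)$. Correlations between the noise in the phase and in the amplitude thus drop out. By Eqs. (13)–(15) and (21), the other terms give

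$$\frac{2D_\varphi t}N+\frac{\kappa^2\sigma^2I_1t}{2N\gamma^2}+o(1)=2\tau+o(1).$$

Hence $\varphi(t)-\varphi(0)-\Omega_{10}t$ tends to a centered Gaussian of variance $2\tau$, whose characteristic function at $n$ is $e^{-n^2\tau}$. Taking $\Omega_{n0}=n\Omega_{10}$ and $\Delta_{n0}=n^2\Delta_{10}$ completes case (i).

### D. The case $\beta\to+\infty$

Here $\varepsilon=\lambda$, $N\lambda^2\to\infty$, and $t=\tau/\Delta_{nm}=O(N\lambda)$. Let $I_0=\lambda/a+O(\lambda^2)$ solve $\operatorname{Re}G(I_0)=\lambda$. Let $t_e$ be the first time at which $|I-I_0|>I_0/2$. Appendix C proves that

$$\langle(I-I_0)^2\rangle=o(\lambda^2),\qquad\operatorname{Prob}(t_e\le t)\to0. \tag{22}$$

The first statement gives Eq. (7). The second lets us stop the process at $t_e$, so that $\arg z$ can be followed along the trajectory.

Put $H_{nm}=nH-m\operatorname{Im}G$, and define

$$R(I)=\frac{H_{nm}(I)-H_{nm}(I_0)}{\operatorname{Re}G(I)-\operatorname{Re}G(I_0)},\qquad
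\Theta=n\varphi+m\arg z+\int_{I_0}^I\frac{R(I')}{2I'}\,dI' .$$

The integral is chosen so that Eq. (2) gives

$$A\cdot\nabla\Theta=\Omega_{nm}+O(|w|^{q-1}/\sqrt\lambda),\qquad\Omega_{nm}=n\omega_0+m\omega_1+H_{nm}(I_0).$$

For $I$ of order $\lambda$, we have $R=s_{nm}+O(\lambda)$, with bounded derivatives. Set $\vartheta=s_{nm}-im$. Then $\Theta-\operatorname{Re}(\vartheta\log z)$ has bounded first and second derivatives in $x$, and $\nabla^3\Theta=O(\lambda^{-3/2})$. It follows that

$$\mathcal L\Theta=\Omega_{nm}-\frac1{2N}\operatorname{Re}\frac{\vartheta[z,z]}{z^2}+O\Big(\frac{|w|^{q-1}+N^{-1}}{\sqrt\lambda}\Big),$$

and that the predictable variation of $M_\Theta$ grows at the rate

$$\frac{|\vartheta|^2[z,z^*]}{2NI}+\frac1{2N}\operatorname{Re}\frac{\vartheta^2[z,z]}{z^2}+O\Big(\frac1{N\sqrt\lambda}\Big).$$

The remainders integrate to $O(N\lambda^{q/2}+\sqrt\lambda)$, which tends to zero.

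We now apply the averaging estimate (B3) to $\Psi=I_0/z^2$ and $\Psi=I_0/I$, each cut off smoothly outside $|I-I_0|\le I_0/2$. The terms containing $[z,z]$ then integrate to $o(1)$, and $[z,z^*]$ may be replaced by $\sigma^2$. By Eq. (22), $1/I$ may be replaced by $1/I_0$. The predictable variation is therefore

$$\frac{|\vartheta|^2\sigma^2t}{2NI_0}+o(1)=2\tau+o(1).$$

The jumps are $O(1/(N\sqrt\lambda))$, so $\Theta(t)-\Theta(0)-\Omega_{nm}t$ tends to a centered Gaussian of variance $2\tau$. At times $0$ and $t$, Eq. (22) gives $I_0^{-m/2}u_{nm}=e^{i\Theta}+o(1)$. Thus (16) tends to $e^{-\tau}$, which is case (iii).

### E. General observables

It is enough to prove Eq. (8) for $\psi\ge0$. In that case

$$\|F\|^2=\int\psi\big((\omega-\Omega_{nm})/\Delta_{nm}\big)P_F(d\omega)$$

defines a seminorm, since it is the mean square of a linearly filtered signal, and $\|F\|^2\le C\langle|F|^2\rangle$. Expand

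$$f=f_0(\varphi)+f_1(\varphi)z+f_1^*(\varphi)z^*+O(|y|+|w|^2).$$

By Eq. (12), the remainder has mean square $o(\varepsilon)$.

For a carrier, everything except $f_0$ has vanishing mean square. We truncate the Fourier series of $f_0$, with a uniformly small error. Since all the widths tend to zero, the spectrum of each $u_{n'0}$ concentrates at $n'\omega_0$. Only $n'=n$ contributes to the seminorm in the limit, and Eq. (8) follows.

For a sideband, we must also show that the tails of the much stronger carriers are negligible. Over one period $T=2\pi/\omega_0$, Eqs. (11) and (12) give

$$\int|e^{i\omega T}-1|^2P_{f_0}(d\omega)=\big\langle|f_0(\varphi(T))-f_0(\varphi(0))|^2\big\rangle\le C(\varepsilon^2+N^{-1}).$$

On the support of the window, $|e^{i\omega T}-1|\to|\rho-1|>0$. Hence $\|f_0\|^2=o(\varepsilon)$.

Finally we truncate the Fourier series of $f_1$. The normalized spectra of $u_{n'1}$ and $u_{n'1}^*$ concentrate at $\pm(n'\omega_0+\omega_1)$. These frequencies are all distinct because $\rho^2\ne1$. Only $f_{n1}u_{n1}$ contributes, and the theorem is proved. $\square$

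### F. The resonant case $\rho=\pm i$

Assumption 2 excludes this resonance, but case (ii) extends to it. Suppose that $\omega_1=k\omega_0/4$ at the boundary, with $k$ odd. Allow a second parameter, and let both $\beta$ and $\beta'=(\omega_1-k\omega_0/4)/\Gamma$ have finite limits. The normal form now has remainders $O(|w|^4)$ in $\dot\varphi$ and $\dot z$, and one extra term $c_4e^{ik\varphi}z^{*3}$ in $\dot z$. If $|c_4|<a$, the proof of Eq. (12) holds with $a$ replaced by $a-|c_4|$. Equation (13) is unaffected.

Lift $\varphi$ to an angle modulo $8\pi$, choosing the initial lift uniformly, and put $\zeta_N=(\Gamma/a)^{-1/2}e^{-ik\varphi/4}z$. This process is stationary. Its noise is again isotropic in the limit, because $e^{-ik\varphi/2}[z,z]$ has zero mean on the lifted cycle. The argument of Sec. IV B gives the limit

$$d\zeta=\Big[\beta+i\beta'-\Big(1+i\,\frac{b+k\kappa/4}a\Big)|\zeta|^2\Big]\zeta\,d\tau+\frac{c_4}a\zeta^{*3}d\tau+dW,$$

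which has a unique stationary law. Section IV E used only $\rho^2\ne1$. Equations (7) and (8) therefore hold with $\mathcal J$ and $C_m$ computed from this process, and with

$$\Delta_{nm}=\Gamma,\qquad\Omega_{nm}=(n+mk/4)\omega_0,\qquad s_{nm}=(n+mk/4)\kappa/a.$$

## V. Conclusions

The growth of stochastic oscillations about a limit cycle, found in [2], ends at an amplitude of order $N^{-1/4}$ at a supercritical boundary. In an autonomous system these oscillations also act back on the phase of the cycle. We have shown that this effect overtakes ordinary phase diffusion at a distance $N^{-1/3}$ from the boundary, and that at the boundary it shortens the coherence time from order $N$ to order $N^{1/2}$. Away from strong resonances, the critical line shapes depend on the network only through $\beta$ and $s_{nm}$.

The theorem concerns the power in frequency windows on the scale of each line. It does not assert pointwise convergence of spectral densities or give a rate of convergence. It also does not cover subcritical instabilities, or distances beyond the boundary at which $N\lambda^{q/2}$ is not small. At such distances the resonant terms omitted from Eq. (2) can compete with the noise, and frequency locking would have to be included.

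## Appendix A: The normal form

The tangent space along the cycle splits into the direction of motion, the plane spanned by $\operatorname{Re}p$ and $\operatorname{Im}p$, and the stable subspace. The monodromy matrix has positive determinant on the stable subspace, which therefore has a periodic frame $Y(\varphi)$. We choose this frame orthonormal for a periodic quadratic Lyapunov function. The coordinates defined by

$$x=x_c(\varphi)+zp+z^*p^*+Yy$$

then satisfy $\dot\varphi=\omega_0$, $\dot z=\mu z$ and $\dot y=Ly$ up to $O(|w|^2)$, with $y\cdot Ly\le-c|y|^2$. Let

$$\mathcal A_0=\omega_0\partial_\varphi+\mu z\partial_z+\mu^*z^*\partial_{z^*}+Ly\cdot\partial_y .$$

Consider $\mathcal A_0g=h$, where $h$ is $z^jz^{*l}$ times a homogeneous polynomial of degree $d$ in $y$ with periodic coefficients. This is a linear periodic differential equation for the coefficients of $g$. It has a unique periodic solution unless $\rho^j\rho^{*l}$ times a product of $d$ stable multipliers equals one.

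At $\lambda=0$ that exception requires $d=0$ and $\rho^{j-l}=1$. For $|j-l|<q$, this leaves only terms $h_j(\varphi)I^j$. For these, Fourier series give a solution once $\overline{h_j}$ has been subtracted. The solutions are smooth in $\lambda$ near zero. The same statements hold for $\mathcal A_0-\mu$, with $j-l-1$ in place of $j-l$.

Subtracting such solutions from $\varphi$ and $z$, in order of increasing degree, removes all terms of $\dot\varphi$ up to degree $q-1$ except constant multiples of $I^j$. It also removes all terms of $\dot z$ up to degree $q-2$ except constant multiples of $I^jz$. This gives Eq. (2). When $\rho=\pm i$, the only additional exception up to cubic order is $e^{ik\varphi}z^{*3}$ in $\dot z$.

To compute $\kappa$, differentiate $A\cdot\nabla\varphi=\omega_0+\kappa I+O(|w|^4)$ along $p$ and $p^*$ on the cycle. With primes denoting derivatives in $x$, and using $\dot p=(A'-\mu)p$, we obtain

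$$\kappa=\nabla\varphi\cdot A''(p,p^*)+\Big(\frac d{dt}+2\lambda\Big)\varphi''(p,p^*).$$

At $\lambda=0$, therefore, $\kappa=\overline{\nabla\varphi\cdot A''(p,p^*)}$.

## Appendix B: Moments and averaging

### 1. Moment bounds

Let $V=|w|^2$. After rescaling $y$ by a small constant and shrinking the tube, Eq. (2) gives

$$A\cdot\nabla|y|^2\le-c|y|^2+\tfrac a4I^2,\qquad A\cdot\nabla I\le2\lambda I-\tfrac{3a}2I^2+C|w|^5 .$$

For small $\lambda$ it follows that $A\cdot\nabla V\le2\lambda V-cV^2$ in a tube $V<V_0$, with a new constant $c$. This is the tube used in Sec. III A. Jumps of $w$ are $O(1/N)$, so

$$\mathcal LV^k\le kV^k(2\lambda-cV)+C_kN^{-1}(V+N^{-2})^{k-1}. \tag{B1}$$

If $\lambda\le-N^{-1/2}$, then $N^{-1}=|\lambda|\varepsilon$. Otherwise $\lambda\le\varepsilon$ and $N^{-1}\le\varepsilon^2$. In either case, Young's inequality turns Eq. (B1) into

$$\mathcal LV^k\le\max(|\lambda|,N^{-1/2})\,(C_k\varepsilon^k-V^k). \tag{B2}$$

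A suppressed reaction would have increased $V$, so Eq. (B2) also holds for the confined chain. Its left side has zero stationary mean, which gives the first bound in Eq. (12).

In particular, $\operatorname{Prob}(V\ge V_0/2)$ is smaller than every power of $1/N$, and so is the mean rate of suppressed reactions. All functions and times in the proof are bounded by powers of $N$. Suppression therefore contributes negligibly, and we omit it elsewhere. The second bound in Eq. (12) follows by averaging

$$\mathcal L|y|^2\le-c|y|^2+C(|w|^4+N^{-1}).$$

### 2. Averaging of smooth functions

We use the standard method of perturbed test functions [23]. Appendix A, applied in degrees zero and one, gives a smooth $g$ with

$$\mathcal Lg=h-\overline h+O(|w|^2+N^{-1}).$$

The martingale $M_g$ has variance $O(t/N)$. Since $\sqrt{t/N}\le1+\varepsilon t$, Eq. (11) gives Eq. (13).

If $h=O(|w|^2)$, Appendix A in degree two gives $g=O(|w|^2)$ with

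$$\mathcal Lg=h-\overline{h_{11}}I+O(|w|^3+N^{-1}).$$

The left side of Eq. (14) is then at most $C[\varepsilon+\sqrt{\varepsilon t/N}+(\varepsilon^{3/2}+N^{-1})t]$. This is $o(\varepsilon t)$ because $t\to\infty$ and $N\varepsilon\to\infty$.

### 3. Averaging on small scales

Suppose that $\beta\to+\infty$. Let $\Psi(z)$ be $z^{*j}$ times a function of $I$, with $j=0$ or $2$. Assume that $|z||\nabla\Psi|\le C$ and that $|\nabla^k\Psi|\le C(N\lambda)^{k/2}$ for $k=0,1,2$. Let $h$ be smooth, with $\overline h=0$ if $j=0$. Then

$$\Big\langle\Big|\int_0^th\Psi\,dt'\Big|\Big\rangle\le C(1+\sqrt\lambda\,t),\qquad\langle h\Psi\rangle=O(\sqrt\lambda). \tag{B3}$$

To prove this, replace $h$ by its value $h_0(\varphi)$ on the cycle, at a cost $O(\sqrt\lambda\,t)$. Let $g(\varphi)$ be a periodic solution of $\omega_0g'-ij\omega_1g=h_0$. Since $(z\partial_z-z^*\partial_{z^*})\Psi=-j\Psi$, we have

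$$\mathcal L(g\Psi)=h_0\Psi+O\big(\lambda+|w|^2+|w|^{q-1}\sqrt{N\lambda}\big).$$

The remainder has mean $O(\lambda)$, because

$$\sqrt{N\lambda^q}=(N\lambda^{q/2})^{1/2}\lambda^{q/4}=o(\lambda). \tag{B4}$$

The martingale $M_{g\Psi}$ has variance $O(\lambda t)$. Equation (11) now gives the first bound in Eq. (B3). The second follows from stationarity on taking $t=1/\lambda$.

## Appendix C: Concentration on the torus

Throughout this appendix $\beta\to+\infty$. From $\langle\mathcal LI\rangle=0$ and Eq. (12),

$$\langle I^2\rangle=I_0\langle I\rangle+o(\lambda^2). \tag{C1}$$

This alone would allow some probability to remain near the unstable cycle. To exclude that possibility, fix $\eta>0$, put $\ell=\eta/(N\lambda)$, and take $F=\log(I+\ell)$. By Eq. (15),

$$
\begin{aligned}
\mathcal LF={}&\frac{2I(\lambda-\operatorname{Re}G)}{I+\ell}+\frac{\ell[z,z^*]-\operatorname{Re}(z^{*2}[z,z])}{N(I+\ell)^2}\\
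&+O\Big(\frac{|w|^{q-1}+N^{-1}}{\sqrt\ell}+\frac1{N^2\ell^{3/2}}\Big).
\end{aligned}
$$

The remainder has mean $o(\lambda)$, by Eq. (B4) and $N\lambda\to\infty$. Write $\chi=\ell/(I+\ell)$. The first term is at least $2\lambda-2\lambda\chi-2aI-CI^2$. To the second we apply Eq. (B3), with $\Psi=\chi^2$ and with $\Psi=\ell z^{*2}/(I+\ell)^2$. Since $\langle\mathcal LF\rangle=0$, we obtain

$$2a\langle I\rangle\ge2\lambda+\lambda\Big\langle\frac{\sigma^2\chi^2}\eta-2\chi\Big\rangle+o(\lambda)\ge\lambda\Big(2-\frac\eta{\sigma^2}\Big)+o(\lambda).$$

As $\eta$ is arbitrary, $\langle I\rangle\ge I_0-o(\lambda)$. Together with Eq. (C1), this gives

$$0\le\langle(I-I_0)^2\rangle=I_0(I_0-\langle I\rangle)+o(\lambda^2)\le o(\lambda^2),$$

which is the first statement in Eq. (22).

For the second, put $\delta=I-I_0$. While $|\delta|\le I_0/2$, the jumps of $\delta$ are $O(\sqrt\lambda/N)$, and

$$\mathcal L\delta=-2I\,[a+O(\lambda)]\,\delta+O(|w|^q+N^{-1}).$$

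Expanding the fourth power and using Young's inequality, we find

$$
\begin{aligned}
\mathcal L\delta^4&\le-c\lambda\delta^4+C|\delta|^3(|w|^q+N^{-1})+C\lambda\delta^2N^{-1}+C\lambda^2N^{-3}\\
&\le C\lambda N^{-2}+C\lambda^{-3}(|w|^q+N^{-1})^4 .
\end{aligned}
$$

The last line is nonnegative. Its stationary mean is $O(\lambda N^{-2})$, because $\lambda^{q/2}=o(1/N)$ and $N\lambda^2\to\infty$. Optional stopping at $\min(t,t_e)$ now gives

$$\operatorname{Prob}(t_e\le t)\le\big\langle\min(1,16\delta^4/I_0^4)\big\rangle+\frac{C\lambda t}{N^2I_0^4}.$$

The first term tends to zero by the concentration just proved. For $t=O(N\lambda)$ the second is $O(1/(N\lambda^2))$, which also tends to zero. This completes the proof of Eq. (22).

## References

1. A. J. McKane and T. J. Newman, Phys. Rev. Lett. **94**, 218102 (2005).
2. R. P. Boland, T. Galla and A. J. McKane, *Limit cycles, complex Floquet multipliers and intrinsic noise*, arXiv:0903.5248 (2009).
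3. K. Wiesenfeld, J. Stat. Phys. **38**, 1071 (1985).
4. P. Gaspard, J. Chem. Phys. **117**, 8905 (2002).
5. G. Giacomin, C. Poquet and A. Shapira, *Small noise and long time phase diffusion in stochastic limit cycle oscillators*, arXiv:1512.04436.
6. P. C. Bressloff and J. N. MacLaurin, SIAM J. Appl. Dyn. Syst. **19**, 151 (2020).
7. G. Minas and D. A. Rand, PLoS Comput. Biol. **13**, e1005676 (2017).
8. C. Maes, K. Mladá and K. Netočný, *The normal approximation to macroscopic dynamical fluctuations*, arXiv:2611.03102.
9. C. Nowoczyn, L. Mathey and K. Seibold, *Universal quantum melting of quasiperiodic attractors in driven-dissipative cavities*, arXiv:2507.03764.
10. R. D. Hempstead and M. Lax, Phys. Rev. **161**, 350 (1967).
11. K. Seybold and H. Risken, Z. Phys. **267**, 323 (1974).
12. J. P. Gleeson and F. O'Doherty, SIAM J. Appl. Math. **66**, 1669 (2006).
13. C. H. Henry, IEEE J. Quantum Electron. **18**, 259 (1982).
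14. P. Dai Pra and D. Tovazzi, *The dynamics of critical fluctuations in asymmetric Curie-Weiss models*, arXiv:1703.07572.
15. M. Aleandri and P. Dai Pra, *Long time fluctuations at critical parameter of Hopf's bifurcation*, arXiv:2409.01270.
16. A. Neiman, P. I. Saparin and L. Stone, Phys. Rev. E **56**, 270 (1997).
17. S. Shmakov and P. B. Littlewood, *Coalescence of limit cycles in the presence of noise*, arXiv:2306.09524.
18. M. I. Dykman and M. A. Krivoglaz, Phys. Status Solidi B **48**, 497 (1971).
19. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004), Chap. 3.
20. G. Iooss, J. Differential Equations **76**, 47 (1988).
21. Yu. A. Kuznetsov, W. Govaerts, E. J. Doedel and A. Dhooge, SIAM J. Numer. Anal. **43**, 1407 (2005).
22. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986).
23. H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes* (MIT Press, 1984).
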